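\documentclass[12pt]{amsart}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsfonts,amsthm,amssymb,mathtools}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cores}
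\DeclareMathOperator{\Ex}{Ex}

\begin{document}

\title{Division algebras of infinite genus over function fields of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the genus of a quaternion algebra can be infinite over a field of transcendence degree one over $\Q$. The earlier examples of nontrivial genus for quaternions are over fields of infinite transcendence degree. We construct an algebraic extension $k$ of $\Q$ such that, for every elliptic curve $C$ over $k$ without complex multiplication, every nonzero class in $\Br(C)$ has infinite genus, and such classes exist in every degree. The same holds for all pointed curves whose Jacobians have no extra endomorphisms. We also show that every positive integer is the size of the genus of a quaternion algebra over a field of transcendence degree one, and that the genus can consist of all the nonzero $2$-torsion classes of a large Tate-Shafarevich group. As an application, we obtain a simple algebraic group of infinite genus over $k(x)$.
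\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}
Let $D$ be a finite dimensional central division algebra over a field $K$. The \textit{genus} $\gen([D])$ is the set of Brauer classes of central division algebras over $K$ with the same maximal subfields as $D$. It is finite when $K$ is finitely generated (\cite{CRR16}, \cite{CRR20}). For a quaternion algebra one hopes for more, namely that the genus is trivial, so that the quadratic subfields determine the algebra. This holds over global fields and over transparent fields (\cite{GS10}), and by the Stability Theorem it passes from $k$ to $k(x)$ (\cite{RR10}, \cite{CRR13}). Srimathy \cite{Sri25} proved it for function fields of curves over higher local fields and over real closed fields, and Tikhonov \cite{Tik26} for a class of formally real fields.

In the other direction, a construction of Rost, Schacher, Wadsworth and others gives quaternion algebras with nontrivial genus (\cite[\S2]{GS10}). It was developed to give infinite genus in \cite{Mey14} and \cite{Tik16}, and infinitely many algebras with the same finite splitting fields in \cite{KMRRS22} and \cite{KL24}. These constructions replace the center by the function field of a variety infinitely many times, and the resulting fields have infinite transcendence degree. This suggests the question, raised in the introduction of \cite{Sri25}, whether the genus of a quaternion algebra is trivial once such very large fields are excluded.

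The first case to examine is the function field $K=k(C)$ of a curve. If $V$ is a set of discrete valuations of $K$ at which a quaternion algebra $Q$ is tame, and quaternion algebras over the residue fields have trivial genus, then
\begin{align}\label{eqn:bound}
\gen([Q])\subseteq [Q]+{}_2\Sha^{Br}(K,V),\qquad \Sha^{Br}(K,V):=\ker\Big(\Br(K)\to\prod_{v\in V}\Br(K_v)\Big)
\end{align}
by \cite[\S7]{Sri25}. When $k$ is a global field, $C$ has a rational point and $V$ comes from a regular proper model, the same section identifies $\Sha^{Br}(K,V)$ with the Tate-Shafarevich group of the Jacobian $J_C$. This leaves open whether the Tate-Shafarevich group ever contributes to the genus.

In this paper we show that it does, when $k$ is allowed to be an infinite algebraic extension of $\Q$. We obtain division algebras of every degree $n\geq2$ with infinite genus over fields of transcendence degree one and cohomological dimension two. For quaternions neither number can be lowered (Remark \ref{rmk:minimal}). We also realize every finite size of the genus, and show that (\ref{eqn:bound}) can be an equality up to the zero class. Our fields are not finitely generated, and we do not address the question of triviality over finitely generated fields (\cite[Question 8.8]{RR20}).

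From the constructions above we borrow the plan of forcing one splitting field at a time and passing to a limit. Our steps, however, are finite extensions of the constant field. An unramified class $\gamma$ over $k(C)$ is essentially a torsor under $J_C$, and to make a cover $Y\to C$ split $\gamma$ we give the induced torsor under $J_Y$ a point. In \S\ref{sec:prelim} we show that if $Y$ splits one nonzero class, then the homomorphisms $J_Y\to J_C$ satisfy a divisibility condition. That condition removes the geometric obstacle to splitting other classes over $Y$ while keeping them nonzero on $C$. The main work, in \S\ref{sec:torsors}, is to do this over a number field, where the growth of the Mordell-Weil group of $J_C$ is not under control. In \S\ref{sec:infinite} and \S\ref{sec:quaternion} we iterate to prove the main results.

The result of \S\ref{sec:torsors} is related to the questions on arithmetic surjectivity in \cite{GHMS04}. Its proof uses Kummer theory in the manner of Bashmakov and Ribet \cite{Rib79}. The use of ramified cohomology classes to produce torsors goes back to Lang and Tate \cite{LT58}. Totally ramified extensions in which prescribed torsors survive appear in work of Clark and Sharif \cite{CS10} and of Creutz \cite{Cre11}.

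\section{Notation}
All constant fields are subfields of $\Qb$, and $G_L=\Gal(\Qb/L)$. The $n$-torsion of a group $G$ is ${}_nG$, and that of an abelian variety $J$ is $J[n]$. We identify a torsor under $J$ with its class in $H^1(L,J)$, and write $\varphi\xi$ for the image of a class $\xi$ under a homomorphism $\varphi$.

A \textit{curve} is smooth, projective and geometrically integral. We write $\tau_C\in H^1(L,J_C)$ for the class of $\Pic^1_C$. We call $C$ \textit{admissible} if it has a rational point and $\End_{\Qb}(J_C)=\Z$. Elliptic curves without complex multiplication are admissible.

For $\gamma\in\Br(K)$, the \textit{splitting genus} $\gen_{spl}(\gamma)$ is the set of classes with the same finite splitting fields as $\gamma$. The maximal subfields of a division algebra are its splitting fields of least degree, so $\gen_{spl}(\gamma)\subseteq\gen(\gamma)$.

For a place $w$ of $k\subseteq\Qb$, let $k_w$ be the union of the completions at $w$ of the number fields in $k$. We put $\Sha(J/k)=\ker(H^1(k,J)\to\prod_wH^1(k_w,J))$.

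\section{Main Results}
Let $C$ be an admissible curve over $k$. For a finite morphism of curves $\pi:Y\to C$ and $P=k(Y)$, let $a(P)$ be the least positive integer $a$ such that multiplication by $a$ on $J_C$ factors through $\pi^*:J_C\to J_Y$. The definition is extended to all finite extensions $P/k(C)$ in \S\ref{sec:brauer}.

\begin{thm}[{Infinite genus, \S\ref{sec:infinite}}]\label{thm:A}
Every number field has an algebraic extension $k$ of cohomological dimension one such that the following hold for every admissible curve $C$ over $k$.
\begin{enumerate}
\item For every $n\geq2$, the group $\Br(C)\subseteq\Br(k(C))$ contains a free $\Z/n$-module $U_n$ of infinite rank whose elements of order $n$ have index $n$.
\item Let $\ell$ be a prime and $0\neq\beta\in U_\ell$. A finite extension $P/k(C)$ splits $\beta$ if and only if $\ell$ divides $a(P)$.
\item For every nonzero $\gamma\in\Br(C)$, the sets $\gen_{spl}(\gamma)$ and $\gen(\gamma)$ are infinite.
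\end{enumerate}
In particular, infinitely many pairwise non-isomorphic quaternion division algebras over $k(C)$ have the same quadratic subfields.
\end{thm}

The genus of an absolutely almost simple simply connected group is the set of isomorphism classes of its inner forms with the same isomorphism classes of maximal tori (\cite[\S8]{RR20}). For groups, infinite genus occurs even over a rational function field.

\begin{cor}[{\S\ref{sec:groups}}]\label{cor:groups}
For $k$ as in Theorem \ref{thm:A}, there is a simply connected group of type ${}^2A_2$ over $k(x)$ with infinite genus.
\end{cor}

\begin{thm}[{Prescribed genus, \S\ref{sec:quaternion}}]\label{thm:B}
Let $C$ be an admissible curve over a number field $F$ and let $m\geq1$. There are an algebraic extension $k/F$ and a quaternion division algebra $Q$ over $K=k(C)$ with
\begin{align*}
|\gen([Q])|=|\gen_{spl}([Q])|=m.
\end{align*}
Let $V$ be the set of all discrete valuations of $K$. If $m=2^r-1$, one can also arrange that
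\begin{align*}
{}_2\Sha^{Br}(K,V)\simeq{}_2\Sha(J_C/k)\simeq(\Z/2)^r\quad\text{and}\quad \gen([Q])={}_2\Sha^{Br}(K,V)\setminus\{0\}.
\end{align*}
\end{thm}

\section{Preliminaries}\label{sec:prelim}
\subsection{The Brauer group of a curve}\label{sec:brauer}
Let $Y$ be a curve over $L\subseteq\Qb$. The group $\Br(Y)$ injects into $\Br(L(Y))$, and there are exact sequences
\begin{align}\label{eqn:HS}
\Br(L)\to\Br(Y)\to H^1(L,\Pic Y_{\Qb}),\qquad \Z\xrightarrow{\ \tau_Y\ }H^1(L,J_Y)\to H^1(L,\Pic Y_{\Qb}),
\end{align}
the first of which is functorial in $Y$ (see \cite{CTS21}). Now let $C$ be an admissible curve over $L$ with a chosen rational point $o$, and let $J=J_C$. The point $o$ identifies $H^1(L,J)$ with the subgroup of $\Br(C)$ of classes vanishing at $o$. We use this identification throughout.

Let $P/L(C)$ be a finite extension. Then $P=R(Y)$ for a finite extension $R/L$, a curve $Y$ over $R$ and a finite morphism $\pi:Y\to C_R$. Put $A_P=\Res_{R/L}J_Y$, and let $\iota_P:J\to A_P$ be adjoint to $\pi^*$. Define $a(P)$ by
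\begin{align*}
\Hom_L(A_P,J)\circ\iota_P=a(P)\Z\subseteq\End_L(J)=\Z,\qquad a(P)\geq0.
\end{align*}
For abelian varieties, Weil restriction is both left and right adjoint to base change. Hence $a(P)=[R:L]\,a'$, where $a'\geq0$ generates $\Hom_R(J_Y,J)\circ\pi^*\subseteq\Z$. Since $\pi_*\pi^*=\deg\pi$, we have $a(P)>0$. The construction commutes with extension of constants: if $P\otimes_LL'=\prod P_j$, then $(A_P)_{L'}=\prod A_{P_j}$, compatibly with the maps from $J$.

For $P=R(C)$ we write $J^R$ and $\iota_R$ for $A_P$ and $\iota_P$. In this case $a(P)=[R:L]$, and $\iota_R$ induces the restriction $H^1(L,J)\to H^1(R,J)=H^1(L,J^R)$.

\begin{lemma}\label{lem:closed}
Suppose that $k_w$ is algebraically closed for every place $w$ of $k\subseteq\Qb$. Then every finite extension of $k$ has trivial Brauer group. If $C$ is a curve over $k$ with a rational point and $V$ is the set of all discrete valuations of $k(C)$, then
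\begin{align*}
\Sha^{Br}(k(C),V)=\Br(C)=H^1(k,J_C)=\Sha(J_C/k).
\end{align*}
\end{lemma}
\begin{proof}
By the Albert-Brauer-Hasse-Noether theorem and compactness, a nonzero Brauer class over a subfield of $\Qb$ is nonzero at some place. This gives the first claim and the middle equality. The last equality is clear. Valuations of $k$ have divisible value group, so $V$ is the set of closed points of $C$. Their residue fields have trivial Brauer group, so a class is unramified at $v\in V$ exactly when it vanishes over $k(C)_v$.
\end{proof}

\subsection{A constraint on splitting fields}
We keep the notation of \S\ref{sec:brauer}.

\begin{lemma}\label{lem:split}
Let $\gamma\in H^1(L,J)\subseteq\Br(C)$.
\begin{enumerate}
\item If $P$ splits $\gamma$, then $a(P)^2\gamma=0$.
\item If $\iota_P\gamma=0$ and $\Br(R)=0$, then $P$ splits $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Under $H^1(L,A_P)=H^1(R,J_Y)$ the class $\iota_P\gamma$ becomes $\pi^*\gamma_R$. So (2) follows from (\ref{eqn:HS}).

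For (1), choose $\varphi:J_Y\to J_R$ with $\varphi\pi^*=a'$, and put $\xi=\varphi\tau_Y$. We first show that $a'\xi=0$. Fix $y\in Y(\Qb)$, so that $\xi$ is represented by $\xi_\sigma=\varphi([\sigma y-y])$. The morphism $f:Y_{\Qb}\to J_{\Qb}$, $z\mapsto\varphi([z-y])$, satisfies ${}^\sigma f=f-\xi_\sigma$. The point $o$ gives a theta divisor $\Theta$ on $J$ defined over $L$. Let $\lambda$ be its polarization and let $u=\pi_*f^*[\Theta]\in\Pic C_{\Qb}$. Then
\begin{align*}
\sigma u-u=-\pi_*f^*\lambda(\xi_\sigma)\qquad(\sigma\in G_R).
\end{align*}
Write $\dagger$ for duality with respect to the canonical principal polarizations. We have $f^*\lambda=-\varphi^\dagger$ and $\pi_*=(\pi^*)^\dagger$. Therefore $\sigma u-u=(\varphi\pi^*)^\dagger\xi_\sigma=a'\xi_\sigma$. Replacing $u$ by $u-(\deg u)[o]\in J(\Qb)$ shows that $a'\xi=0$.

If $P$ splits $\gamma$, then $\pi^*\gamma_R\in\Z\tau_Y$ by (\ref{eqn:HS}). Applying $\varphi$ gives $a'\gamma_R\in\Z\xi$, so $a'^2\gamma_R=0$. By corestriction $[R:L]a'^2\gamma=0$.
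\end{proof}

\subsection{Exceptional classes}
Let $J$ be an abelian variety over a number field $L$. For a prime $\ell$, let $\Ex_\ell(J/L)$ be the image of
\begin{align*}
H^1\big(\Gal(L(J[\ell^\infty])/L),\,J[\ell^\infty]\big)\to H^1(L,J),
\end{align*}
and let $\Ex(J/L)=\bigoplus_\ell\Ex_\ell(J/L)$. We call the elements of $\Ex(J/L)$ \textit{exceptional}.

\begin{lemma}\label{lem:ex}
The group $\Ex_\ell(J/L)$ is finite. There is a finite Galois extension $M/L$ such that $\Ex_\ell(J/L')$ is the restriction of $\Ex_\ell(J/L)$ for every finite $L'/L$ linearly disjoint from $M$.
\end{lemma}
\begin{proof}
Assume $J\neq0$ and let $G=\Gal(L(J[\ell^\infty])/L)$. This is a compact $\ell$-adic Lie group, and it contains a homothety $t\neq1$ by \cite{Bog80}. Since $t$ is central, $t-1$ kills $H^1(G,J[\ell^\infty])$. So this group is a quotient of $H^1(G,J[\ell^b])$ for some $b$, which is finite because $G$ is topologically finitely generated.

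The Frattini subgroup of $G$ is open (\cite[\S10.6]{Ser97}). Let $M$ be its fixed field. If $L'$ is linearly disjoint from $M$, then $G_{L'}$ surjects onto $G$, and the second claim follows.
\end{proof}

\begin{remark}\label{rmk:reduce}
Suppose that $\xi\in H^1(L,J)$ lies outside a subgroup $W\supseteq\Ex(J/L)$. Then some $\ell$-primary component $\xi_\ell$ of $\xi$ lies outside $W$, and so does the whole finite set $\xi_\ell+\Ex_\ell(J/L)$. If no element of this set dies over $L'$, and $L'$ is linearly disjoint from the field of Lemma \ref{lem:ex}, then $\xi_{L'}$ is not exceptional. Thus to keep finitely many classes non-exceptional, it suffices to keep finitely many classes of prime power order nonzero, in an extension linearly disjoint from a given one.
\end{remark}

\section{Torsors over number fields}\label{sec:torsors}
In this section $L$ is a number field. Our aim is to trivialize one torsor by a finite extension while keeping some others nontrivial. By a \textit{lift} of $\xi\in{}_qH^1(L,J)$ we mean a preimage in $H^1(L,J[q])$. By the weak Mordell-Weil theorem there are finitely many lifts.

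\subsection{Ramified extensions}
\begin{lemma}\label{lem:trace}
Let $q$ be a power of a prime $\ell$, let $\xi\in{}_qH^1(L,J)$, and let $L'/L$ have degree $qh$ with $\ell\nmid h$. Suppose that for each lift $c$ of $\xi$ there is a finite place $v\nmid\ell$ of good reduction for $J$ such that $\xi_v=0$, $c_v\neq0$, and $q$ divides the ramification index of every place of $L'$ above $v$. Then $\xi_{L'}\neq0$.
\end{lemma}
\begin{proof}
Let $X$ be the torsor of $\xi$, and suppose that $b\in X(L')$. Let $b_1,\dots,b_{qh}$ be the images of $b$ under the $L$-embeddings of $L'$ in $\Qb$. The set
\begin{align*}
\Big\{x\in X(\Qb)\ \Big|\ \sum_i(x-b_i)=0\Big\}
\end{align*}
is a torsor under $J[qh]=J[q]\oplus J[h]$, and its class $(c,c')$ maps to $\xi$. As $\xi$ is $\ell$-primary, $c$ is a lift of $\xi$. Let $v$ be the corresponding place and identify $X$ with $J$ over $L_v$. Then $(c,c')_v$ is the Kummer class of
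\begin{align*}
z=\sum_{w\mid v}\mathrm{Tr}_{L'_w/L_v}(b)\in J(L_v).
\end{align*}
The term at $w$ reduces to $e(w|v)$ times the trace of the reduction of $b$. The kernel of reduction is $\ell$-divisible, so $z\in qJ(L_v)$. Hence $h$ kills $(c,c')_v$ and $c_v=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:ramified}
Let $\xi_i\in H^1(L,J_i)$ be finitely many non-exceptional classes, all killed by an integer $N\geq1$. There is a finite set $\Sigma$ of finite places, which can be taken disjoint from any given finite set, such that no $\xi_i$ dies in an extension of degree $N$ totally ramified at every place of $\Sigma$.
\end{prop}
\begin{proof}
It suffices to treat one class $\xi\in H^1(L,J)$, and we may assume that it is $\ell$-primary. Let $q$ be the $\ell$-part of $N$. No lift $c$ of $\xi$ is inflated from $\Gal(L(J[q])/L)$, so $c(\sigma)\neq0$ for some $\sigma\in G_{L(J[q])}$. By Chebotarev's theorem $c_v\neq0$ for infinitely many $v$, while $\xi_v=0$ for almost all $v$. Choose one suitable place for each $c$ and apply Lemma \ref{lem:trace}.
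\end{proof}

\begin{cor}\label{cor:local}
Let $\xi_i\in H^1(L,J_i)$ be finitely many non-exceptional classes, let $M/L$ be finite, and let $\Omega$ be a finite Galois extension of $\Q_p$, $p\leq\infty$. There is a finite extension $L'/L$, linearly disjoint from $M$, over which no $\xi_i$ is exceptional and all of whose completions above $p$ contain $\Omega$.
\end{cor}
\begin{proof}
By Remark \ref{rmk:reduce} we need only keep the $\xi_i$ nonzero, and we may take $M/L$ Galois. Let $N$ be a multiple of $[\Omega:\Q_p]$ killing the $\xi_i$. Choose $\Sigma$ prime to $p$ as in Proposition \ref{prop:ramified}, and enlarge it by a place prime to $p$ and unramified in $M$. By weak approximation and Krasner's lemma there is an extension $L'/L$ of degree $N$, totally ramified at $\Sigma$, such that $L'\otimes_LL_v$ is a product of copies of $L_v\Omega$ for each $v\mid p$. The added place forces $L'\cap M=L$.
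\end{proof}

\subsection{Trivializing one torsor}
\begin{thm}\label{thm:point}
Let $A$ and $J_1,\dots,J_r$ $(r\geq0)$ be abelian varieties over $L$, and let $M/L$ be a finite extension. Let $\tau\in H^1(L,A)$ and $\xi_i\in H^1(L,J_i)$ satisfy
\begin{align}\label{eqn:hyp}
\xi_i\notin\Ex(J_i/L)+\Hom_L(A,J_i)\,\tau\qquad\text{for all } i.
\end{align}
Then there is a finite extension $L'/L$, linearly disjoint from $M$, over which $\tau$ vanishes and no $\xi_i$ is exceptional.
\end{thm}

We will take $L'$ to be the residue field of a closed point on a curve in the torsor $\tau$. A member of a linear system can be made highly ramified at a place where the divisor class is locally divisible. So we need a divisor class whose local divisibility does not force the local vanishing of any lift of any $\xi_i$. Such a class will be found over an auxiliary extension $L_1$.

\begin{proof}
Assume $A\neq0$. By Remark \ref{rmk:reduce} we may suppose that each $\xi_i$ has prime power order, and we need only keep the $\xi_i$ nonzero. By Lemma \ref{lem:curve}, applied to $\prod J_i$, there is a curve $B$ mapping to the torsor $\tau$ such that (\ref{eqn:hyp}) holds for $(J_B,\tau_B)$. So we may assume that $A=J_B$ and $\tau=\tau_B$, and look for $L'$ with $B(L')\neq\emptyset$. Let $g$ be the genus of $B$.

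Choose $N\geq2$ killing every $\xi_i$ such that $B$ has an effective divisor $Z_0$ of degree $N$. Choose $x_0\in\Pic^1_B(\Qb)$ with $Nx_0=[Z_0]$. The cocycle $\delta(\sigma)=\sigma x_0-x_0$ has values in $A[N]$ and represents $\tau$.

By Faltings' theorem \cite{FW92}, the inverse limit under restriction of the finite groups $\Hom_{G_L}(A[N^j],J_i[N^j])$ is $\Hom_L(A,J_i)\otimes\prod_{\ell\mid N}\Z_\ell$. So there is a power $e\geq\max(2g,N)$ of $N$ with the following property for all $i$:
\begin{itemize}
\item[$(*)$] every $G_L$-homomorphism $A[e]\to J_i[e]$ agrees on $A[N]$ with an element of $\Hom_L(A,J_i)$.
\end{itemize}
Enlarge $M$ to a Galois extension of $L$ over which $A[e]$ and all $J_i[e]$ are constant.

\medskip\noindent\textit{Step 1: the auxiliary extension.}
Let $B^{(e)}$ be the variety of effective divisors of degree $e$ on $B$. It has the rational point $Z_1=(e/N)Z_0$. Consider the \'etale $A[e]$-torsor
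\begin{align*}
\widetilde B^{(e)}=\{(Z,x)\in B^{(e)}\times\Pic^1_B\mid ex=[Z]\}\longrightarrow B^{(e)}.
\end{align*}
Since $e\geq2g$, its total space is geometrically a projective bundle over $\Pic^1_B$, hence geometrically connected. By Bertini's theorem there is a smooth complete intersection curve $\Gamma\subset B^{(e)}$ through $Z_1$. Its preimage $\widetilde\Gamma$ is smooth, and it is geometrically connected because it is a complete intersection of ample divisors.

Take a large $d\equiv1\pmod e$. By Riemann-Roch there is a function $\Gamma\to\mathbb{P}^1$ whose only pole is the point $Z_1$, with order $d$. By Hilbert's irreducibility theorem, the fiber of $\widetilde\Gamma\to\mathbb{P}^1$ over some $L$-point is integral, and remains so over $M$. The corresponding fiber of $\Gamma$ is a closed point. Its residue field $L_1$ has degree $d$ and is linearly disjoint from $M$. This point is a divisor $Z$ on $B_{L_1}$, and $H:=G_{L_1M}$ acts transitively on
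\begin{align*}
\Delta=\{x\in\Pic^1_B(\Qb)\mid ex=[Z]\}.
\end{align*}
Put $y=[Z-Z_1]\in A(L_1)$. Our closed point is linearly equivalent on $\Gamma$ to $d$ times the point $Z_1$, so $\mathrm{Tr}_{L_1/L}(y)=0$.

Fix $x_1\in\Delta$ and put $\delta_1(\sigma)=\sigma x_1-x_1\in A[e]$ for $\sigma\in G_{L_1}$. Since $e(x_1-x_0)=y$, the difference $\delta_1-\res\delta$ is the Kummer class of $y$. Hence
\begin{align}\label{eqn:cores}
\cores_{L_1/L}\delta_1=d\delta=\delta\qquad\text{in }H^1(L,A[e]).
\end{align}

\medskip\noindent\textit{Step 2: Frobenius elements.}
Let $(J,\xi)$ be one of the pairs $(J_i,\xi_i)$, with $\xi$ being $\ell$-primary, and let $q$ be the $\ell$-part of $e$. Let $c$ be a cocycle representing a lift of $\xi_{L_1}$ to $H^1(L_1,J[q])$, and put $H'=G_{L_1(J[q])}\supseteq H$. We claim that
\begin{align}\label{eqn:claim}
\text{some }\sigma\in H'\text{ satisfies }\sigma x_1=x_1\text{ and }c(\sigma)\neq0.
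\end{align}
Suppose not. The restrictions of $\delta_1$ and $c$ to $H$ are $G_{L_1}$-equivariant homomorphisms. The first is onto $A[e]$ by transitivity, and the second vanishes on its kernel. So $c|_H=\varphi\circ\delta_1|_H$ for a $G_{L_1}$-homomorphism $\varphi:A[e]\to J[q]$. As $L_1$ is linearly disjoint from $M$, the map $\varphi$ is $G_L$-equivariant.

The restriction of $c-\varphi\delta_1$ to $H'$ is a homomorphism. It vanishes on $H$ and on the stabilizer of $x_1$ in $H'$. By transitivity these two subgroups generate $H'$. So $c-\varphi\delta_1$ is inflated from $\Gal(L_1(J[q])/L_1)=\Gal(L(J[q])/L)$. In other words $c=\varphi\delta_1+\res c_0$, with $c_0\in H^1(L,J[q])$ inflated from $\Gal(L(J[q])/L)$. By (\ref{eqn:cores}),
\begin{align*}
\cores_{L_1/L}c=\varphi\delta+c_0.
\end{align*}
Map this equality to $H^1(L,J)$. The left side gives $d\xi=\xi$, and $c_0$ gives an exceptional class. Since $\delta$ has values in $A[N]$, property $(*)$ shows that $\varphi\delta$ gives an element of $\Hom_L(A,J)\tau$. This contradicts (\ref{eqn:hyp}) and proves (\ref{eqn:claim}).

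By (\ref{eqn:claim}) and Chebotarev's theorem there are infinitely many places $v$ of $L_1$ with $\Delta(L_{1,v})\neq\emptyset$ and $c_v\neq0$. Almost all places are finite, prime to $N$, of good reduction for $B$ and $J$, and satisfy $B(L_{1,v})\neq\emptyset$ and $\xi_v=0$. For each $i$ and each of the finitely many lifts $c$, choose a place with all these properties. Let $\Sigma$ be the set of chosen places.

\medskip\noindent\textit{Step 3: the closed point.}
Fix an integer $h>2g$ prime to $N$. We show that for each $v\in\Sigma$, the linear system $|hZ|$ has a reduced member over $L_{1,v}$ all of whose points have ramification index divisible by $e$.

Let $x\in\Delta(L_{1,v})$. As $B(L_{1,v})\neq\emptyset$, the class $hx$ is that of a line bundle. Extend it to a line bundle $\mathcal M$ on the smooth model of $B$ over the valuation ring. Then $\mathcal M^{e}$ has generic fiber $\mathcal O(hZ)$. All positive powers of $\mathcal M$ have vanishing $H^1$ on the special fiber, so their sections lift. Choose a section $s$ of $\mathcal M$ with nonzero reduction $\bar s$. The vanishing of $H^1$ for $\mathcal M^{e-1}$ gives a section $t$ of $\mathcal M^e$ whose reduction is nonzero at every zero of $\bar s$. Let $\varpi$ be a uniformizer which is not a branch value of $s^e/t$. The divisor of $s^e-\varpi t$ on the generic fiber is a reduced member of $|hZ|$. At each of its points $b$, trivializing $\mathcal M$ gives $s(b)^e=\varpi t(b)$, where one of $s(b)$, $t(b)$ is a unit. That one must be $t(b)$. So $e$ divides the ramification index of $b$.

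The universal divisor over $|hZ|$ is a projective bundle over $B$, hence geometrically integral. By Hilbert's irreducibility theorem with weak approximation (\cite{Eke90}), some member of $|hZ|$ over $L_1$ is integral over $L_1M$ and as close as we like to the chosen local members. It is a closed point of $B_{L_1}$. Its residue field $L'$ has degree $eh$ over $L_1$ and is linearly disjoint from $M$ over $L$. By Krasner's lemma, every place of $L'$ above $\Sigma$ has ramification index over $L_1$ divisible by $e$. Lemma \ref{lem:trace}, applied to $L'/L_1$, shows that no $\xi_i$ dies over $L'$.
\end{proof}

\section{Infinite genus over function fields of curves}\label{sec:infinite}
\subsection{Independent systems}
\begin{defn}
A \textit{system} over a number field $L$ is a finite family of triples $(J_i,n_i,\alpha_i)$, where $J_i$ is an abelian variety over $L$ with $\End_{\Qb}(J_i)=\Z$, $n_i\geq2$ and $\alpha_i\in{}_{n_i}H^1(L,J_i)$. The $J_i$ need not be distinct. The \textit{protected classes} of the system are the classes
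\begin{align*}
\sum_i\varphi_i\alpha_i\in H^1(L,J_j),\qquad\varphi_i\in\Hom_L(J_i,J_j),\quad\varphi_j\notin n_j\Z,
\end{align*}
for all indices $j$. There are finitely many of them. The system is \textit{independent} if none is exceptional.
\end{defn}

\begin{lemma}\label{lem:add}
Let $(J_i,n_i,\alpha_i)_{1\leq i\leq r}$ be an independent system over $L$. Let $J_0$ be an abelian variety over $L$ with $\End_{\Qb}(J_0)=\Z$, and let $n\geq2$. Then the system remains independent after adjoining a suitable triple $(J_0,n,\alpha_0)$.
\end{lemma}
\begin{proof}
Let $N=n\prod n_i$ and $M=L(J_0[n],\mu_n)$. Choose homomorphisms $t_1,\dots,t_s:\mu_n\to J_0[n]$ whose images generate $J_0[n]$. Choose distinct finite places $v_1,\dots,v_s$ of $L$, prime to $N$, split completely in $M$, and of good reduction for $J_0,\dots,J_r$. By Lemma \ref{lem:ex} we may require that $\alpha_1,\dots,\alpha_r$ and the groups $\Ex_\ell(J_j/L)$, for $\ell\mid N$ and $0\leq j\leq r$, vanish at these places.

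For each $u$, choose $f_u\in M^*$ with valuation one at one place above $v_u$, and valuation zero at all other places above $v_1,\dots,v_s$. View $f_u$ in $H^1(M,\mu_n)$ and put
\begin{align*}
b=\sum_u\cores_{M/L}(t_uf_u)\in H^1(L,J_0[n]).
\end{align*}
Then $b$ maps a suitable inertia group at $v_u$ onto $t_u(\mu_n)$. Let $\alpha_0\in H^1(L,J_0)$ be the image of $b$.

Suppose that $\sum_{i\geq0}\varphi_i\alpha_i\in\Ex(J_j/L)$, where $0\leq j\leq r$. This class is killed by $N$, so $\varphi_0\alpha_0$ vanishes at every $v_u$. Thus $\varphi_0b\in H^1(L,J_j[n])$ is locally a Kummer class at $v_u$, and is therefore unramified there. It follows that $\varphi_0$ kills $J_0[n]$. If $j=0$, this says that $\varphi_0\in n\Z$. If $j>0$, it gives $\varphi_0\alpha_0=0$, and then $\varphi_j\in n_j\Z$ by hypothesis.
\end{proof}

\begin{lemma}\label{lem:kill}
Let $(J_i,n_i,\alpha_i)$ be an independent system over $L$, and let $M/L$ be finite. Let $h$ be an index, and let $\iota:J_h\to A$ be a homomorphism with $\Hom_L(A,J_h)\circ\iota\subseteq n_h\Z$. Then there is a finite extension $L'/L$, linearly disjoint from $M$, over which $\iota\alpha_h=0$ and the system is independent.
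\end{lemma}
\begin{proof}
Enlarge $M$ so that all homomorphisms over $\Qb$ between the $J_i$ are defined over $M$. Then no new protected classes appear over $L'$. Let $\tau=\iota\alpha_h$. Adding $\theta\tau$, with $\theta\in\Hom_L(A,J_j)$, to a protected class with index $j$ changes only the coefficient $\varphi_h$. If $h=j$, the change is a multiple of $n_j$. So the sum is again protected. Hence the protected classes satisfy (\ref{eqn:hyp}), and Theorem \ref{thm:point} applies.
\end{proof}

\subsection{Construction of the constant field}
\begin{prop}\label{prop:field}
Every number field $F$ has an algebraic extension $k$ with the following properties.
\begin{enumerate}
\item For every abelian variety $J$ over $k$ with $\End_{\Qb}(J)=\Z$ and every $n\geq2$, the group $H^1(k,J)$ contains a free $\Z/n$-module $U_n$ of infinite rank which is killed by every homomorphism $\iota:J\to A$ with $\Hom_k(A,J)\circ\iota\subseteq n\Z$.
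\item Every $k_w$ is algebraically closed.
\item The field $k$ has extensions of every finite degree.
\end{enumerate}
\end{prop}
\begin{proof}
We construct number fields $F=L_0\subseteq L_1\subseteq\cdots$ with increasing independent systems, starting from the empty system. Each step performs one of the following tasks over the current field.
\begin{itemize}
\item[(a)] Given $J$ and $n$, adjoin a triple $(J,n,\alpha)$ by Lemma \ref{lem:add}.
\item[(b)] Given a triple $(J,n,\alpha)$ of the system and $\iota:J\to A$, kill $\iota\alpha$ by Lemma \ref{lem:kill} if its hypothesis holds, and otherwise do nothing.
\item[(c)] Given $\Omega/\Q_p$, apply Corollary \ref{cor:local} to the protected classes, with $M$ enlarged as in the proof of Lemma \ref{lem:kill}.
\end{itemize}
Only countably many tasks can be formulated at a given stage, and each makes sense at all later stages. By a diagonal enumeration we arrange that every task is performed infinitely often. In addition, for each $s\geq1$ we choose an extension $R_s/L_s$ of degree $s$, and take $L_{t+1}/L_t$ linearly disjoint from $R_sL_t$ for all $t\geq s$.

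Let $k=\bigcup L_s$. Then (2) follows from (c), and (3) holds because $[R_sk:k]=s$. Abelian varieties, homomorphisms and relations between torsors over $k$ all descend to some $L_s$. Given $J$ and $n$, task (a) therefore produces infinitely many classes in ${}_nH^1(k,J)$. By independence they form a basis of a free $\Z/n$-module $U_n$. If $\iota$ is as in (1), it satisfies the hypothesis of Lemma \ref{lem:kill} over $L_s$ for all large $s$. So $\iota U_n=0$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $k$ from Proposition \ref{prop:field}. By Lemma \ref{lem:closed} it has cohomological dimension one, and $\Br(C)=H^1(k,J_C)$. Let $U_n$ be the subgroups given for $J=J_C$. By Lemma \ref{lem:split}(2),
\begin{align}\label{eqn:splits}
n\mid a(P)\ \Longrightarrow\ P\text{ splits }U_n.
\end{align}
If $R/k$ has degree $n$, then $a(R(C))=n$. So the elements of $U_n$ have index dividing $n$, which gives (1). Statement (2) follows from (\ref{eqn:splits}) and Lemma \ref{lem:split}(1).

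For (3), let $\ell$ be a prime dividing the order of $\gamma$. For all $\beta\in U_\ell$ with at most one exception, $\ell$ also divides the order of $\gamma+\beta$. Fix such a $\beta$. If $P$ splits one of $\gamma$ and $\gamma+\beta$, then $\ell\mid a(P)$ by Lemma \ref{lem:split}(1). So $P$ splits $\beta$, and hence splits both. Thus $\gamma+\beta\in\gen_{spl}(\gamma)$.
\end{proof}

\begin{remark}\label{rmk:minimal}
The field $k(C)$ has cohomological dimension two, and in smaller cohomological dimension there are no quaternion division algebras. Transcendence degree zero is also impossible. Let $Q$ and $Q'$ be non-isomorphic quaternion division algebras over $k\subseteq\Qb$, defined over a number field $F$. As in Lemma \ref{lem:closed}, $Q\otimes Q'$ is non-split over some $k_w$. After exchanging them, $Q'$ is non-split over $k_w$ and $Q$ is split over $F_w$. A quadratic extension of $F$ which splits $Q$ and is split at $w$ gives a maximal subfield of $Q$ that does not split $Q'$.
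\end{remark}

\begin{remark}
Some condition on endomorphisms is needed in Theorem \ref{thm:A}. Suppose that $\Br(k)=0$ and that $E$ is an elliptic curve with $\End_k(E)=\Z[\omega]$, where $\omega=(1+\sqrt{-7})/2$. Then $\omega\bar\omega=2$ and $\omega+\bar\omega=1$. Each $\gamma\in{}_2\Br(E)$ is uniquely $\gamma_1+\gamma_2$ with $\omega\gamma_1=\bar\omega\gamma_2=0$. The torsor $Y$ of $\gamma_1$ has a map $\pi:Y\to E$ of degree two with $\pi^*=\bar\omega$. By (\ref{eqn:HS}), $k(Y)$ splits $\gamma'\in{}_2\Br(E)$ if and only if $\gamma'_1\in\{0,\gamma_1\}$. By symmetry, two quaternion classes in $\Br(E)$ with the same maximal subfields are equal.
\end{remark}

\subsection{Groups over the rational function field}\label{sec:groups}
\begin{proof}[Proof of Corollary \ref{cor:groups}]
Let $E$ be an admissible elliptic curve over $k$, so that $K=k(E)$ is a quadratic extension of $K_0=k(x)$. Let $D$ be a cubic division algebra with $[D]\in U_3$. Its corestriction to $K_0$ lies in $\Br(\mathbb{P}^1_k)=0$. So $D$ has a unitary $K/K_0$-involution $\sigma$ (\cite[Theorem 3.1]{KMRT98}). Such involutions on $D$ are classified up to conjugacy by a $3$-fold Pfister form over $K_0$ (\cite[Theorem 19.6]{KMRT98}). These forms are hyperbolic, since $K_0$ has cohomological dimension two. So the group $G_D=\mathrm{SU}(D,\sigma)$ depends only on $D$. The groups $G_D$ are inner forms of each other. As $G_D$ determines $[D]$ up to $\Gal(K/K_0)$, they fall into infinitely many isomorphism classes.

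A maximal torus of $G_D$ has the form $\mathrm{SU}(P,\sigma|_P)$, with $P\subset D$ a $\sigma$-stable maximal subfield. If $0\neq[D']\in U_3$, then $P$ embeds in $D'$ over $K$ by Theorem \ref{thm:A}(2). The involution $\sigma|_P$ extends to a unitary involution of $D'$ by \cite[Theorem 4.14]{KMRT98}. So the torus embeds in $G_{D'}$.
\end{proof}

\section{Quaternion algebras with prescribed genus}\label{sec:quaternion}
We now prove Theorem \ref{thm:B}. We choose $m$ classes and force them to have the same splitting fields, while separating every other class from them by a quadratic extension of the constants.

Let $J=J_C$. Apply Theorem \ref{thm:point}, with $r=0$ and $M$ as in Lemma \ref{lem:ex}, to the product of the torsors in $\Ex_2(J/F)$. This gives a number field $L_0\supseteq F$ with $\Ex_2(J/L_0)=0$. From now on, let $r$ be the least integer with $2^r>m$. By Lemma \ref{lem:add}, $H^1(L_0,J)$ contains a subgroup $U\simeq(\Z/2)^r$. Fix a subset $S\subseteq U\setminus\{0\}$ with $m$ elements, and fix $\alpha_0\in S$.

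\begin{defn}
A \textit{stage} is a number field $L\supseteq L_0$ together with a finite set $\mathcal R$ of extensions of $L$ of degree at most two, such that $L\in\mathcal R$, the group $U$ injects into $H^1(L,J)$, and
\begin{align*}
\Ex_2(J/R)=0\quad\text{and}\quad\alpha_R\neq0\qquad\text{for all }R\in\mathcal R,\ \alpha\in S.
\end{align*}
Its \textit{protected classes} are the nonzero elements of $U\subseteq H^1(L,J)$ and the classes $\iota_R\alpha\in H^1(L,J^R)$ for $R\in\mathcal R$ and $\alpha\in S$. A stage $(L',\mathcal R')$ \textit{extends} $(L,\mathcal R)$ if $L'\supseteq L$ and $RL'\in\mathcal R'$ for all $R\in\mathcal R$.
\end{defn}

Let $(L,\mathcal R)$ be a stage. By Shapiro's lemma $\Ex_2(J^R/L)\subseteq\Ex_2(J/R)=0$, so no protected class is exceptional. Let $M/L$ be a finite Galois extension which contains, for each $R\in\mathcal R$, the field given by Lemma \ref{lem:ex} for $J/R$ and $\ell=2$. If $L'/L$ is linearly disjoint from $M$ and kills no protected class, then $(L',\{RL'\})$ is again a stage. Hence Corollary \ref{cor:local} produces extensions of stages. Moreover, by Theorem \ref{thm:point},
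\begin{itemize}
\item[$(**)$] a class $\tau\in{}_2H^1(L,A)$ dies in such an extension, provided that no homomorphism carries it to a protected class.
\end{itemize}

\begin{lemma}\label{lem:stage}
Let $(L,\mathcal R)$ be a stage. Each of the following can be achieved by extending it.
\begin{enumerate}
\item Given a finite extension $P/L(C)$ which splits some element of $S$, and given $\alpha\in S$, kill $\iota_P\alpha$.
\item Given $\gamma\in{}_2H^1(L,J)$ and a quadratic extension $R_0\notin\mathcal R$ of $L$, kill $\iota_{R_0}\gamma$.
\item Given $\gamma\in{}_2H^1(L,J)\setminus S$, adjoin a quadratic extension $R_0$ to $\mathcal R$ and kill $\iota_{R_0}\gamma$.
\item If $\mathcal R=\{L\}$, kill a given $\gamma\in{}_2H^1(L,J)\setminus U$.
\end{enumerate}
Only $(3)$ increases the size of $\mathcal R$.
\end{lemma}
\begin{proof}
In each case we check the condition in $(**)$, using $\Hom_L(J,J^R)=\Z\iota_R$.

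(1) Let $R\in\mathcal R$ and $\theta:A_P\to J^R$, and write $\theta\iota_P=b\iota_R$. Write $P\otimes_LR=\prod P_j$. By adjunction, $b$ is a sum of multiples of the integers $a(P_j)$, computed over $R(C)$. Each $P_j$ splits an element of $S$, and that element has order two over $R$. By Lemma \ref{lem:split}(1) each $a(P_j)$ is even. So $b$ is even and $\theta\iota_P\alpha=0$.

(2) For $R\in\mathcal R$, the extension $RR_0/R$ is quadratic. As in (1), it follows that $\theta\iota_{R_0}\in2\Z\iota_R$ for every $\theta:J^{R_0}\to J^R$. So $\theta\iota_{R_0}\gamma=0$.

(3) Apply Proposition \ref{prop:ramified} with $N=2$ to the classes $\alpha$ and $\alpha-\gamma$, for $\alpha\in S$. Choose $R_0$ ramified at $\Sigma$ and at a place unramified in $M$. Then $R_0\notin\mathcal R$, and $(L,\mathcal R\cup\{R_0\})$ is a stage. For $R\in\mathcal R$, every homomorphism $J^{R_0}\to J^R$ kills $\iota_{R_0}\gamma$, as in (2). An endomorphism of $J^{R_0}$ carries $\iota_{R_0}\gamma$ to itself or to zero. Neither is protected, since $\gamma_{R_0}\neq\alpha_{R_0}$ for all $\alpha\in S$.

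(4) The multiples of $\gamma$ are $0$ and $\gamma$, and neither is protected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Start with $(L_0,\{L_0\})$, and apply Lemma \ref{lem:stage}(2) to $\alpha_0$ and any quadratic extension $R_0/L_0$. Then construct a chain of stages $(L_s,\mathcal R_s)$ by a diagonal enumeration, as in Proposition \ref{prop:field}. The tasks are Corollary \ref{cor:local} and parts (1) and (3) of Lemma \ref{lem:stage}. A task whose hypothesis fails over the current field is skipped. Put $k=\bigcup L_s$ and $K=k(C)$.

Every $k_w$ is algebraically closed, so Lemma \ref{lem:closed} applies, and $U$ injects into $H^1(k,J)=\Br(C_k)$. The class $\alpha_0$ is nonzero and is split by $R_0k(C)$. So $\alpha_0=[Q]$ for a quaternion division algebra $Q$.

Suppose that a finite extension $P/K$ splits an element of $S$. For all large $s$, it descends to an extension of $L_s(C)$ which splits the same element. By task (1), $\iota_P$ kills $S$ over $k$, and by Lemma \ref{lem:split}(2), $P$ splits every element of $S$. Thus $S\subseteq\gen_{spl}([Q])$.

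Conversely, let $\gamma\in\gen([Q])$. The residue fields of $V$ have characteristic zero and trivial Brauer group, so (\ref{eqn:bound}) applies and gives $\gamma\in{}_2H^1(k,J)$. Hence $\gamma$ comes from ${}_2H^1(L_s,J)$ for some $s$. Suppose that $\gamma\notin S$. By task (3), there is a field $R$ in some $\mathcal R_t$ with $\gamma_{Rk}=0$. On the other hand $(\alpha_0)_{Rk}\neq0$, because $RL_{t'}\in\mathcal R_{t'}$ for all $t'\geq t$. Since $\gamma\neq0$, the extension $Rk(C)/K$ is quadratic. It is then a maximal subfield of the quaternion algebra of $\gamma$ which does not split $Q$, a contradiction. Therefore
\begin{align*}
\gen([Q])=\gen_{spl}([Q])=S.
\end{align*}

Finally let $m=2^r-1$, so that $S=U\setminus\{0\}$. Use task (4) in place of task (3). Then $\mathcal R_s=\{L_s\}$ for all $s$, and ${}_2H^1(k,J)=U$. The arguments above give $S\subseteq\gen_{spl}([Q])\subseteq\gen([Q])\subseteq U\setminus\{0\}$. Lemma \ref{lem:closed} identifies $U$ with ${}_2\Sha^{Br}(K,V)$ and with ${}_2\Sha(J/k)$.
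\end{proof}

\appendix
\section{Curves in torsors}
The following Lefschetz type statement was used in Theorem \ref{thm:point}. The specialization argument in its proof is the standard one, due to Serre and Noot.

\begin{lemma}\label{lem:curve}
Let $A\neq0$ and $J$ be abelian varieties over a number field $L$, and let $T$ be a torsor under $A$ with class $\tau$. There are a curve $B$ over $L$ and a morphism $B\to T$ such that the induced homomorphism $\rho:J_B\to A$ satisfies
\begin{align*}
\rho\tau_B=\tau\quad\text{and}\quad\Hom_L(J_B,J)=\Hom_L(A,J)\circ\rho.
\end{align*}
\end{lemma}
\begin{proof}
The first equality holds for any $B\to T$. Let $n=\dim A$. If $n=1$, take $B=T$. Otherwise choose a finite morphism $T\to\mathbb{P}^n$ and a rational point $p$ over which it is \'etale. Let $\widetilde T$ be the blow-up of $T$ along the fiber over $p$. Projection from $p$ gives $f:\widetilde T\to\mathbb{P}^{n-1}$. Fix $b\in T(\Qb)$ above $p$. The exceptional divisor over $b$ is a section $\epsilon$ of $f$ over $\Qb$, so the fibers of $f$ are geometrically connected. Over a dense open $W\subseteq\mathbb{P}^{n-1}$, the map $f$ is therefore a smooth family of curves. Let $\mathcal J\to W$ be its relative Jacobian, with the induced homomorphism $\rho:\mathcal J\to A\times W$.

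Let $\varphi:\mathcal J\to J\times W$ be a homomorphism. The rule $z\mapsto\varphi([z-\epsilon f(z)])$ is a rational map from $T_{\Qb}$ to $J_{\Qb}$. It extends to a morphism, and this morphism sends $b$ to $0$. So it has the form $z\mapsto\theta(z-b)$ for a homomorphism $\theta:A_{\Qb}\to J_{\Qb}$. Then $\varphi=\theta\rho$. This equality determines $\theta$, so $\theta$ is defined over $L$.

It remains to find $u\in W(L)$ for which the specialization map
\begin{align*}
\Hom_W(\mathcal J,J\times W)\to\Hom_L(\mathcal J_u,J)
\end{align*}
is onto, since we can then take $B=f^{-1}(u)$. Fix a prime $\ell$. By \cite[\S10.6]{Ser97}, there is a point $u$ at which the Galois image on the $\ell$-adic Tate module of $\mathcal J\times J$ is the same as at the generic point. By Faltings' theorem over finitely generated fields (\cite[Chapter VI]{FW92}), the specialization map at $u$ has finite cokernel. The cokernel is also torsion free. Indeed, if $\varphi_u$ is divisible by $N$, it kills $\mathcal J_u[N]$. Then $\varphi$ kills the finite \'etale group scheme $\mathcal J[N]$, and so $\varphi$ is divisible by $N$.
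\end{proof}

\end{document}
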